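\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.08in]{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\newcommand{\eps}{\varepsilon}
\newcommand{\Lex}[1]{\mathcal L_{#1}^{\exists}}
\newcommand{\Lthick}[1]{\mathcal L_{#1}^{\forall,\delta}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\be}{\mathbf e}
\newcommand{\KK}{\mathsf K}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Unconditionality of Hyperbolic Branches beyond $L^4$}
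\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let a discrete group act by isometries on a geodesic hyperbolic space. Mei proved that separated branches span an $L^4$-unconditional family when a certain orbit ball is finite. For other exponents his theorem requires the branches to cover all but finitely many group elements. We remove this covering hypothesis. If an orbit ball of slightly larger radius has $N<\infty$ elements, the branches are $L^p$-unconditional for all $2<p<\infty$, with a constant of order $N^{1/2-1/p}$ in $N$ and of order $p$ as $p\to\infty$. Both orders are optimal. Under a growth condition satisfied by every proper action with finite critical exponent, they are $L^p$-unconditional for all $1<p<\infty$. This holds even though a branch projection can be unbounded on $L^p$ for every $p\neq2$.
\end{abstract}

\section*{Introduction}

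By the theorem of M.~Riesz, changing the sign of the negative Fourier coefficients is a bounded operation on $L^p(\mathbb T)$ for $1<p<\infty$. The positive and the negative integers are the two branches of the Cayley graph of $\mathbb Z$. Mei and Ricard \cite{MR17} proved that signs can be changed in the same way on the branches of a free group, and Mei \cite{Mei} took up the problem for groups acting on hyperbolic spaces.

Let $\Gamma$ be a discrete group acting by isometries on a geodesic $\delta$-hyperbolic space $X$, where $\delta>0$. Fix $o\in X$, write $S_m(o)$ for spheres and $B_r(a)$ for open balls, and put
\[
 |g|=\dist(o,g.o),\qquad E_{<R}=\{g\in\Gamma:|g|<R\}.
\]
The exact and the thick branch of a set $A\subset X$ are
\begin{align*}
 \Lex{A}&=\{g:\text{some geodesic $[o,g.o]$ meets $A$}\},\\
 \Lthick{A}&=\{g:\text{for some $a\in A$, every geodesic $[o,g.o]$ meets $B_\delta(a)$}\}.
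\end{align*}
We consider families $\mathcal A=(A_i)_{i\in I}$ of subsets of $S_m(o)$ such that
\begin{equation}\label{eq:disjoint}
 \Lthick{A_i}\cap\Lthick{A_j}=\varnothing\qquad(i\neq j).
\end{equation}
This holds when $\dist(A_i,A_j)\geq4\delta$ for $i\neq j$ \cite[proof of Corollary 3.3]{Mei}. Let $P_{\cE}$ denote the Fourier projection onto $\cE\subset\Gamma$, and set
\[
 \mathcal H^{\exists}_{\mathcal A,\eps}=\sum_i\eps_iP_{\Lex{A_i}},\qquad|\eps_i|\leq1.
\]
The branches are \emph{$L^p$-unconditional} if
\begin{equation}\label{eq:uncond}
 \|\mathcal H^{\exists}_{\mathcal A,\eps}x\|_p\leq C_p\|x\|_p
\end{equation}
for all $\eps$ and all Fourier polynomials $x$ supported in $\bigcup_i\Lex{A_i}$. The norm is that of the noncommutative space $L^p(\widehat\Gamma)$.

Mei's main theorem \cite[Theorem 3.1]{Mei} gives \eqref{eq:uncond} for $p=4$ when $E_{<2m+2\delta}$ is finite. It gives all $1<p<\infty$ if, in addition, $\Gamma\setminus\bigcup_i\Lex{A_i}$ is finite. The latter hypothesis fails for separated shadows in a one-ended hyperbolic group and for separated sectors of a lattice in real hyperbolic space. Our two results do not need it.

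\paragraph{Theorem A: one finite orbit ball (Theorem~\ref{thm:main}(a) and Corollary~\ref{cor:branches}).}
Assume \eqref{eq:disjoint}, and assume that $N=|E_{<2m+44\delta}|$ is finite. Then \eqref{eq:uncond} holds for every $2<p<\infty$, with
\[
 C_p=C\big(p+(p-2)^{-1/2}\big)N^{\frac12-\frac1p}
\]
and $C$ absolute. The same estimate holds with matrix coefficients.

\paragraph{Theorem B: the full range (Theorem~\ref{thm:main}(b) and Corollary~\ref{cor:branches}).}
Assume \eqref{eq:disjoint}, and assume that for every $c>0$
\begin{equation}\label{eq:growth}
 |E_{<R}|\leq\exp(e^{cR})\quad\text{for all large }R.
\end{equation}
Then \eqref{eq:uncond} holds for every $1<p<\infty$, with $C_p$ depending only on $p$, $m$, $\delta$ and the function $R\mapsto|E_{<R}|$.

\medskip
Theorem A applies to every metrically proper action, for instance to relatively hyperbolic groups with arbitrary finitely generated peripheral subgroups. Its orders of growth in $N$ and in $p$ are optimal. Theorem B applies whenever the orbit grows at most exponentially. It therefore covers all hyperbolic groups and all discrete groups of isometries of $\mathbb H^d$, with or without cusps. The restriction on the support of $x$ cannot be dropped: on one Cayley graph of $\mathbb F_2$, a single branch projection is unbounded on $L^p$ for all $p\neq2$. These examples are given in Section~\ref{sec:examples}.

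The results have two limitations. First, the radius in Theorem A is $2m+44\delta$, whereas Mei's is $2m+2\delta$. This makes no difference for proper actions, and Mei's hypotheses suffice as stated whenever $X$ is also $(\delta/22)$-hyperbolic. We do not know whether the smaller radius always suffices. Second, we do not know whether \eqref{eq:growth} is needed for $p<2$.

The proofs in \cite{MR17,Mei} rest on Cotlar identities, as do those for tree-like structures \cite{GPX22}, buildings \cite{LX25} and graph products \cite{LX26}. Such an identity passes from $L^p$ to $L^{2p}$ once a multiplier is known to be bounded on all of $L^p$. The example just mentioned shows that this input is not available for general branches. We use instead an inequality of John--Nirenberg type for products without cancellation (Proposition~\ref{prop:JN}).

Its proof adapts several known ideas. We modify coarsely nested half-spaces so that they become exactly nested, in the spirit of the strong Behrstock inequality of Bestvina, Bromberg, Fujiwara and Sisto \cite{BBFS}. On the resulting forests we iterate a factorization modelled on the Smirnov factorization in Fock space of Jury and Martin \cite{JM}. We also use the mass transport principle \cite{BLPS} and a random restriction estimate of the kind proved for matrices by Rudelson \cite{Ru}.

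Section~1 fixes notation. Section~2 contains the geometry and the John--Nirenberg inequality. Section~3 states the main theorem, proves it for $p>2$, and gives examples. Section~4 treats $1<p<2$.

\section{Notation and interfaces}

Hyperbolicity means that each side of a geodesic triangle lies in the open $\delta$-neighborhood of the other two. We equip $\Gamma$ with the left-invariant pseudometric $d(g,h)=|g^{-1}h|$ and put
\[
 (g\mid h)_v=\tfrac12\big(d(v,g)+d(v,h)-d(g,h)\big),\qquad (g\mid h)=(g\mid h)_e,\qquad \Delta=3\delta.
\]
Then
\begin{equation}\label{eq:sum}
 (v\mid z)_u+(u\mid z)_v=d(u,v).
\end{equation}
A family of subsets of $\Gamma$ has \emph{interface at most $M$}, where $M\geq0$, if its members are pairwise disjoint and $(g\mid h)\leq M$ whenever $g$ and $h$ lie in different members. This is \cite[Definition 5.1]{Mei} without the requirement that the sets cover $\Gamma$.

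\begin{lemma}\label{lem:basic}
For all $g,h,k,v\in\Gamma$,
\begin{equation}\label{eq:four}
 (g\mid h)_v\geq\min\{(g\mid k)_v,(k\mid h)_v\}-\Delta.
\end{equation}
Under \eqref{eq:disjoint}, the family $(\Lex{A_i})_{i\in I}$ has interface at most $m+\delta$.
\end{lemma}

\begin{proof}
We recall \cite[Lemma 2.1]{Mei}: if $a\in[o,k.o]$ and $\dist(o,a)+\delta\leq(k\mid h)$, then every geodesic $[o,h.o]$ meets $B_\delta(a)$. Indeed, otherwise $[k.o,h.o]$ meets $B_\delta(a)$, although its distance from $o$ is at least $(k\mid h)$.

For \eqref{eq:four} we may assume that $v=e$ and $t=\min\{(g\mid k),(k\mid h)\}-\delta\geq0$. Both $[o,g.o]$ and $[o,h.o]$ pass within $\delta$ of the point of $[o,k.o]$ at distance $t$ from $o$. Hence $d(g,h)\leq|g|+|h|-2t+4\delta$, which is \eqref{eq:four}.

Geodesic bigons are thin, so $\Lex{A_i}\subset\Lthick{A_i}$ and the exact branches are disjoint. If $k\in\Lex{A_i}$ and $(k\mid h)\geq m+\delta$, then $h\in\Lthick{A_i}$. Thus $h$ lies in no other exact branch.
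\end{proof}

We often use \eqref{eq:four} in the form
\begin{equation}\label{eq:move}
 (a\mid b)_v\leq T\ \text{ and }\ (a\mid a')_v>T+\Delta
 \quad\Longrightarrow\quad(a'\mid b)_v\leq T+\Delta.
\end{equation}

Let $\lambda$ be the left regular representation and $\tau$ the canonical trace on the group von Neumann algebra $L^\infty(\widehat\Gamma)$. We identify $L^2(\widehat\Gamma)$ with $\ell^2(\Gamma)$, so the support of an element is its Fourier support. The multiplier with symbol $\sigma$ is $T_\sigma$, and standard basis vectors are written $\be_v$. Inner products are linear in the first variable. The letter $C$ denotes absolute constants.

We write $\mu_t(y)$ for the generalized singular numbers of $y$; see \cite{FK,PX}. They vanish for $t\geq1$, and $\|y\|_p=\|\mu(y)\|_{L^p(0,\infty)}$. For $y\in L^2(\widehat\Gamma)$ and $0<t\leq1$ there are contractions $\eta,\zeta\in L^\infty(\widehat\Gamma)$ with
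\begin{equation}\label{eq:test}
 \|\eta\|_2^2=\|\zeta\|_2^2=t,\qquad t\mu_t(y)\leq\tau(\eta^*y\zeta).
\end{equation}
To find them, write $y=|y^*|u$ with $u$ unitary. Choose a function $0\leq a\leq1$ of $|y^*|$ with $\tau(a)=t$ and $\tau(a|y^*|)=\int_0^t\mu_s(y)\,ds$, and take $\eta=a^{1/2}$ and $\zeta=u^*a^{1/2}$.

\section{Geometry and a John--Nirenberg inequality}

In this section $\Gamma$ is countable, and $(\cF,\cG)$ is a pair of nonempty sets with interface at most $M$. Put
\[
 K=M+3\Delta,\qquad R=2K+6\Delta=2M+12\Delta.
\]

Let $V\subset\Gamma$ be \emph{$R$-separated}, meaning that $d(u,v)\geq R$ for distinct $u,v\in V$. For such $u$ and $v$, the shadow of $u$ seen from $v$ is
\[
 \operatorname{Sh}_v(u)=\{z\in\Gamma:(v\mid z)_u\leq K\}=\{z\in\Gamma:(u\mid z)_v\geq d(u,v)-K\}.
\]
Let $\sim_v$ be the smallest equivalence relation on $\Gamma$ for which each shadow $\operatorname{Sh}_v(u)$, $u\in V\setminus\{v\}$, lies in one class.

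\begin{lemma}[Chains of shadows]\label{lem:chain}
If $z\sim_vz'$ and $z\neq z'$, then $(z\mid z')_v\geq K+4\Delta$.
\end{lemma}

\begin{proof}
After a translation, $v=e$. A \emph{chain} is a sequence of distinct points $u_0,\dots,u_n$ of $V\setminus\{e\}$ in which consecutive shadows intersect. We claim that if $u_*$ has minimal length in a chain and $z$ lies in one of the shadows of the chain, then
\[
 (u_*\mid z)\geq|u_*|-K-\Delta.
\]
Since $|u_*|\geq R$, the claim and \eqref{eq:four} give $(z\mid z')\geq R-K-2\Delta=K+4\Delta$.

We prove the claim by induction on $n$. It is clear for $n=0$. Passing to a subchain, we may assume that $n\geq1$, $u_*=u_0$ and $z\in\operatorname{Sh}_e(u_n)$. Choose $z_0\in\operatorname{Sh}_e(u_0)\cap\operatorname{Sh}_e(u_1)$, and let $u$ have minimal length among $u_1,\dots,u_n$. By induction, both $(u\mid z_0)$ and $(u\mid z)$ are at least $|u|-K-\Delta$. By \eqref{eq:four} we get $(u_0\mid u)\geq|u_0|-K-2\Delta$, so
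\[
 R\leq d(u_0,u)\leq|u|-|u_0|+2K+4\Delta.
\]
Thus $|u|\geq|u_0|+2\Delta$, and $(z_0\mid z)\geq|u|-K-2\Delta\geq|u_0|-K$. We also have $(u_0\mid z_0)\geq|u_0|-K$, so \eqref{eq:four} proves the claim.
\end{proof}

For $v\in V$, let $\cF_v$ and $\cG_v$ be the unions of the $\sim_v$-classes that meet $v\cF$ and $v\cG$, respectively. Lemma~\ref{lem:chain} and two applications of \eqref{eq:move} give
\begin{equation}\label{eq:saturated}
 \cF_v\cap\cG_v=\varnothing,\qquad
 (a\mid b)_v\leq M+2\Delta\quad(a\in\cF_v,\ b\in\cG_v).
\end{equation}
Let $Z=V\sqcup\Gamma$ be the formal disjoint union. For $v,u\in V$, write $v<u$ if
\[
 \cF_u\subset\cF_v,\qquad\cG_v\subset\cG_u,\qquad
 d(b,u)\geq d(b,v)+6\Delta\ \text{ for all }b\in\cG_v.
\]
For $v\in V$ and $a$ in the copy of $\Gamma$, write $v<a$ if $a\in\cF_v$. This defines a strict partial order on $Z$. Put
\[
 Z_v=\{z\in Z:z>v\},\qquad V_b=\{v\in V:b\in\cG_v\}\quad(b\in\Gamma).
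\]

\begin{lemma}[Forest structure]\label{lem:forest}
The sets $V_b$ cover $V$, and each is upward closed in $V$. For all $b\in\Gamma$ and $z\in Z$, the set $\{v\in V_b:v\leq z\}$ is finite and totally ordered.
\end{lemma}

\begin{proof}
The first assertion follows from the definitions. For the second, we may assume that $z=a$ lies in the copy of $\Gamma$, since every point of $V$ lies below such a point.

Let $u\neq v$ be points of $V_b$ below $a$. By \eqref{eq:saturated} and \eqref{eq:four}, either $(v\mid a)_u\leq K$ or $(v\mid b)_u\leq K$. In the second case \eqref{eq:sum} gives $(u\mid b)_v\geq R-K>K$, and then \eqref{eq:move} gives $(u\mid a)_v\leq K$. So, after exchanging $u$ and $v$ if necessary, $(v\mid a)_u\leq K$.

Now $(u\mid a)_v>K$ by \eqref{eq:sum}. Hence \eqref{eq:move} gives $(u\mid b')_v\leq K$ for all $b'\in\cG_v$. In particular $(v\mid b)_u>K$, so $(v\mid a')_u\leq K$ for all $a'\in\cF_u$. We have shown that
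\[
 \cF_u\subset\operatorname{Sh}_v(u),\qquad\cG_v\subset\operatorname{Sh}_u(v).
\]
Thus $\cF_u$ lies in the $\sim_v$-class of $a$, which is contained in $\cF_v$. Similarly $\cG_v\subset\cG_u$. For $b'\in\cG_v$ we have
\[
 d(b',u)=d(b',v)+d(u,v)-2(u\mid b')_v\geq d(b',v)+6\Delta.
\]
Hence $v<u$. Finally, the numbers $d(b,v)$ along this totally ordered set are $6\Delta$-separated, and they are at most $d(a,b)+2K$ by \eqref{eq:saturated}. So the set is finite.
\end{proof}

A \emph{Hankel family} is a family of vectors $c_v\in\ell^2(Z_v)$, $v\in V$, such that
\begin{equation}\label{eq:hankel}
 \sum_{v\leq u}|\langle c_v,h\rangle|^2\leq\|h\|^2\qquad(u\in V,\ h\in\ell^2(Z_u)).
\end{equation}
In particular $\|c_v\|\leq1$. The next lemma uses no property of the order other than Lemma~\ref{lem:forest}.

\begin{lemma}[Factorization]\label{lem:factor}
Each Hankel family $c$ canonically determines numbers $0<f_v\leq\sqrt5$, vectors $\beta_v\in\overline{\operatorname{span}}\{c_u:u\geq v\}$, and a Hankel family $c'$ with $c'_v\in\ell^2(V\cap Z_v)$, such that:
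\begin{enumerate}[label=\textup{(\roman*)}]
\item for every $b$, the map $\beta:\be_v\mapsto\beta_v$ is a contraction from $\ell^2(V_b)$ to $\ell^2(Z)$;
\item $c_v=\beta(f_v\be_v+c'_v)$ for every $v\in V$;
\item $\sum_{v}|c'_v(u)|^2\leq\frac14\|c_u\|^2$ for every $u\in V$.
\end{enumerate}
\end{lemma}

\begin{proof}
In $\ell^2(V)\oplus\ell^2(Z)$ put $\phi_v=(2\be_v,c_v)$ and $H_v=\overline{\operatorname{span}}\{\phi_u:u>v\}$. Write the component of $\phi_v$ orthogonal to $H_v$ as $f_v\psi_v$, where $f_v>0$ and $\psi_v=(\alpha_v,\beta_v)$ is a unit vector. Then $\alpha_v(v)=2/f_v$ and $f_v^2\leq4+\|c_v\|^2\leq5$. Therefore
\begin{equation}\label{eq:beta}
 \|\beta_v\|^2\leq1-4/f_v^2\leq\tfrac14\|c_v\|^2.
\end{equation}

Fix $b$. Both $\phi_v$ and $\psi_v$ are supported on coordinates $z\geq v$. By Lemma~\ref{lem:forest}, these supports are disjoint for incomparable points of $V_b$. If $v<u$, then $\phi_u$ and $\psi_u$ lie in $H_v$, which is orthogonal to $\psi_v$. So $(\psi_v)_{v\in V_b}$ is orthonormal, and (i) follows.

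Let $H^n$ be the closed span of the $\phi_u$ for which $u\in V_b$ has at least $n$ strict predecessors in $V_b$. Then $H^n\ominus H^{n+1}$ is spanned by the $\psi_u$ for which $u$ has exactly $n$ predecessors. By Lemma~\ref{lem:forest}, each coordinate vanishes on $H^n$ for large $n$. Hence $\bigcap_nH^n=\{0\}$, and $(\psi_u)_{u\in V_b}$ is an orthonormal basis of $H^0$. Expanding $\phi_v$ in this basis, for $v\in V_b$, gives
\[
 \phi_v=f_v\psi_v+\sum_{u\in V,\ u>v}c'_v(u)\psi_u,\qquad
 c'_v(u):=\langle\phi_v,\psi_u\rangle=\langle c_v,\beta_u\rangle.
\]
The second component of this identity is (ii). Part (iii) follows from \eqref{eq:hankel} with $h=\beta_u$, and \eqref{eq:beta}.

It remains to check \eqref{eq:hankel} for $c'$. Let $h\in\ell^2(Z_u)$. By (i), the vector $\tilde h=\beta(h|_V)$ lies in $\ell^2(Z_u)$ and has norm at most $\|h\|$. For $v\leq u$ we have $\langle c'_v,h\rangle=\langle c_v,\tilde h\rangle$, so \eqref{eq:hankel} for $c$ applies.
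\end{proof}

We shall choose $V$ at random. Assume that $N=|E_{<R}|$ is finite. Let $\omega=(\omega_v)_{v\in\Gamma}$ be independent $\{0,1\}$-valued variables of mean $1/N$, on which $\Gamma$ acts by left translation. Let $\mathcal M$ be the algebra of bounded random operators $Y$ on $\ell^2(\Gamma)$ such that $Y(g\omega)=\lambda_gY(\omega)\lambda_g^*$. This is the crossed product von Neumann algebra of the Bernoulli shift, with tracial state $\varphi(Y)=\E\langle Y\be_e,\be_e\rangle$. It contains the projection $Q$ onto $\ell^2(\{v:\omega_v=1\})$. For $x\in L^\infty(\widehat\Gamma)$ it also contains the right multiplication $r_x\xi=\xi x$, whose norm is $\|x\|_\infty$.

\begin{lemma}[Random restriction]\label{lem:paving}
Let $0\neq x\in L^\infty(\widehat\Gamma)$ and $n\geq1$. Put
\[
 \gamma=\max\{2n\|x\|_2^2,\ 6\|x\|_\infty^2/N\},\qquad
 \Lambda=\min\{\|x\|_\infty,2\sqrt\gamma\}.
\]
Then $r_xQ=Y+Y'$ with $Y,Y'\in\mathcal M$ and
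\[
 \|Y\|\leq\Lambda,\qquad
 \E\|Y\be_e\|^2\leq\|x\|_2^2/N,\qquad
 \E\|Y'\be_e\|^2\leq4^{-n}\|x\|_2^2/N.
\]
\end{lemma}

\begin{proof}
Put $s=\|x\|_2^2$ and $W=r_xQr_x^*$. Then $W=W_0+\omega_eS$, where $S=\langle\,\cdot\,,x\rangle x$ and $W_0\geq0$ is independent of $\omega_e$. Since $\varphi$ is a trace,
\[
 \varphi(W^{l+1})=\E\big[\omega_e\langle W^lx,x\rangle\big]
 =\frac1N\,\E\langle(W_0+S)^lx,x\rangle.
\]
Expand the power. A term containing $j$ factors $W_0$ is a product of $l-j+1$ nonnegative numbers $\langle W_0^{j_i}x,x\rangle$ with $\sum_ij_i=j$. By H\"older's inequality for the spectral measure of $W_0$ at $x$, it is at most $s^{l-j}\langle W_0^jx,x\rangle$. The same expansion shows that $\langle W_0^jx,x\rangle\leq\langle W^jx,x\rangle$. Moreover $\E\langle W^jx,x\rangle=\varphi(r_x^*W^jr_x)\leq\|x\|_\infty^2\varphi(W^j)$. Therefore
\[
 \varphi(W^{l+1})\leq\frac{s^{l+1}}N+\frac\gamma6\sum_{j=1}^l\binom ljs^{l-j}\varphi(W^j).
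\]
For $1\leq l\leq n$ we have $s^l+\frac16(s+\gamma)^l\leq\gamma^l$, because $s\leq\gamma/(2n)$. By induction, $\varphi(W^{l+1})\leq s\gamma^l/N$ for $0\leq l\leq n$.

Put $q=\one_{(4\gamma,\infty)}(W)$, $Y=(1-q)r_xQ$ and $Y'=qr_xQ$. Then $YY^*=(1-q)W$, which gives the first two bounds. The third follows from $\varphi(qW)\leq(4\gamma)^{-n}\varphi(W^{n+1})$.
\end{proof}

\begin{proposition}[John--Nirenberg inequality for a separated pair]\label{prop:JN}
Let $(\cF,\cG)$ have interface at most $M$, and suppose that $N=|E_{<2M+12\Delta}|$ is finite. There is a symbol $\sigma:\Gamma\to[0,1]$, equal to $1$ on $\cF$ and to $0$ on $\cG$, with the following property. For every $x\in L^\infty(\widehat\Gamma)$ and every integer $n\geq1$, one can write $T_\sigma x=x^\flat+x^\sharp$ in $L^2(\widehat\Gamma)$ with
\begin{equation}\label{eq:sharp}
 \|x^\sharp\|_2\leq4\cdot2^{-n}\|x\|_2
\end{equation}
and, for all $\eta\in\ell^2(\cG)$,
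\begin{equation}\label{eq:flat}
 \|\eta^*x^\flat\|_2\leq Cn\min\big\{\sqrt N\|x\|_\infty,\ \|x\|_\infty+\sqrt{nN}\|x\|_2\big\}\|\eta\|_2.
\end{equation}
\end{proposition}

\begin{proof}
Let $V$ consist of those $v$ for which $\omega_v=1$ and $\omega_u=0$ for all $u\neq v$ with $d(u,v)<R$. This set is $R$-separated, and
\[
 \rho:=\mathbb P(e\in V)=\frac1N\Big(1-\frac1N\Big)^{N-1}\geq\frac1{3N}.
\]
Define $\sigma(g)=\mathbb P(g\in\cF_e\mid e\in V)$. By \eqref{eq:saturated}, it has the required values on $\cF$ and $\cG$.

Let $x\neq0$, and take $Y,Y',\Lambda$ from Lemma~\ref{lem:paving}. For $v\in V$ put
\[
 c_v=\Lambda^{-1}P_{\cF_v}Y\be_v,
\]
viewed as a vector on the copy of $\Gamma$ in $Z$. If $v\leq u$ and $h\in\ell^2(Z_u)$, then $\cF_u\subset\cF_v$ gives $\langle c_v,h\rangle=\Lambda^{-1}\langle\be_v,Y^*(h|_\Gamma)\rangle$. So $c$ is a Hankel family.

Put $c^{(0)}=c$. Applying Lemma~\ref{lem:factor} to $c^{(k)}$ defines $f^{(k)}$, $\beta^{(k)}$ and $c^{(k+1)}=(c^{(k)})'$. These objects are measurable in $\omega$, since they are built from countably many conditions and from projections onto spans of countable families. They are equivariant, since the construction involves no choices. We set all vectors indexed by $v\notin V$ equal to zero.

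Equivariance gives $\E|c_e^{(k+1)}(u)|^2=\E|c_{u^{-1}}^{(k+1)}(e)|^2$. Summing over $u$ and using Lemma~\ref{lem:factor}(iii), we obtain
\begin{equation}\label{eq:transport}
 \E\|c_e^{(k+1)}\|^2=\E\sum_v|c_v^{(k+1)}(e)|^2\leq\tfrac14\E\|c_e^{(k)}\|^2.
\end{equation}
For every $b$, the map $\beta^{(0)}$ is a contraction from $\ell^2(V_b)$ to $\ell^2(\Gamma)$, and for $k\geq1$ the map $\beta^{(k)}$ is a contraction of $\ell^2(V_b)$ into itself. Iterating Lemma~\ref{lem:factor}(ii) gives $c_v=c_v^\flat+c_v^\sharp$, where
\[
 c_v^\flat=\sum_{k=0}^{n-1}f_v^{(k)}\beta^{(0)}\cdots\beta^{(k)}\be_v,
 \qquad
 c_v^\sharp=\beta^{(0)}\cdots\beta^{(n-1)}c_v^{(n)}.
\]
The map $\be_v\mapsto c_v^\flat$ has norm at most $\sqrt5\,n$ on every $\ell^2(V_b)$, and $\|c_v^\sharp\|\leq\|c_v^{(n)}\|$.

On the event $e\in V$ we have $x=Y\be_e+Y'\be_e$. Hence $T_\sigma x=x^\flat+x^\sharp$ with
\[
 x^\flat=\rho^{-1}\Lambda\,\E c_e^\flat,\qquad
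 x^\sharp=\rho^{-1}\E\big[\one_{\{e\in V\}}(\Lambda c_e^\sharp+P_{\cF_e}Y'\be_e)\big].
\]
By Cauchy--Schwarz, \eqref{eq:transport} and Lemma~\ref{lem:paving},
\[
 \|x^\sharp\|_2\leq\rho^{-1/2}\Big(2^{-n}(\E\|Y\be_e\|^2)^{1/2}+(\E\|Y'\be_e\|^2)^{1/2}\Big)
 \leq2\sqrt3\,2^{-n}\|x\|_2.
\]

Now let $\eta$ be finitely supported in $\cG$. Equivariance gives $\lambda_v\E c_e^\flat=\E c_v^\flat$, so
\[
 \eta^*x^\flat=\rho^{-1}\Lambda\,\E\sum_{v\in V\cap\cG^{-1}}\overline{\eta(v^{-1})}\,c_v^\flat.
\]
Every $v$ in this sum satisfies $e\in v\cG\subset\cG_v$, and so lies in the single forest $V_e$. Consequently
\[
 \|\eta^*x^\flat\|_2\leq\sqrt5\,n\rho^{-1}\Lambda\,\E\Big(\sum_{v\in V}|\eta(v^{-1})|^2\Big)^{1/2}
 \leq\sqrt{15N}\,n\Lambda\|\eta\|_2.
\]
This is \eqref{eq:flat}. It extends to all $\eta\in\ell^2(\cG)$ because multiplication $L^2\times L^2\to L^1$ is continuous.
\end{proof}

\section{\texorpdfstring{$L^p$}{Lp}-unconditionality}

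\begin{theorem}[Main theorem]\label{thm:main}
Let $(\cE_i)_{i\in I}$ be a family of subsets of $\Gamma$ with interface at most $M$. Let $x$ be a Fourier polynomial supported in $\bigcup_i\cE_i$, and let $|\eps_i|\leq1$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $N=|E_{<2M+42\delta}|$ is finite and $2<p<\infty$, then
\[
 \Big\|\sum_i\eps_iP_{\cE_i}x\Big\|_p\leq C\big(p+(p-2)^{-1/2}\big)N^{\frac12-\frac1p}\|x\|_p.
\]
\item If \eqref{eq:growth} holds and $1<p<\infty$, then
\[
 \Big\|\sum_i\eps_iP_{\cE_i}x\Big\|_p\leq C_p\|x\|_p,
\]
where $C_p$ depends only on $p$, $M$, $\delta$ and the function $R\mapsto|E_{<R}|$.
\end{enumerate}
\end{theorem}

We begin with two reductions common to both parts. Passing to the subgroup generated by the support of $x$, we may assume that $\Gamma$ is countable. Next, only finitely many indices $i$ matter. The vector $\eps$ is a combination, with unimodular coefficients, of four vectors with entries in $[0,1]$. Each of these is a convex combination of vectors with entries in $\{0,1\}$. Merging sets preserves the interface bound. So, at the cost of a factor $4$, it suffices to estimate $\|x_1\|_p$ when
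\begin{equation}\label{eq:two}
 x=x_1+x_2,\qquad x_i=P_{\cE_i}x,
\end{equation}
and $(\cE_1,\cE_2)$ is a pair of nonempty sets with interface at most $M$. Part (b) is proved in Section~\ref{sec:small}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Put
\[
 \cG_1=\{k\notin\cE_1:(g\mid k)\leq M+\Delta\text{ for all }g\in\cE_1\},\qquad
 \cG_2=\Gamma\setminus\cG_1.
\]
Then $\cE_2\subset\cG_1$ and $\cE_1\subset\cG_2$. By \eqref{eq:move}, both pairs $(\cE_i,\cG_i)$ have interface at most $M+\Delta$. Since $2(M+\Delta)+12\Delta=2M+42\delta$, Proposition~\ref{prop:JN} applies to them. Let $T_1,T_2$ be the resulting multipliers. They satisfy $T_ix=x_i$.

Fix $0<t\leq1$, take $\eta,\zeta$ from \eqref{eq:test} for $x_1$, and put $\eta_i=P_{\cG_i}\eta$. Define a linear functional on $L^\infty(\widehat\Gamma)$ by
\[
 \Phi(y)=t^{-1}\tau\Big(\big(\eta_1^*\,T_1y+\eta_2^*\,y-\eta_2^*\,T_2y\big)\zeta\Big).
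\]
Then $\Phi(x)=t^{-1}\tau(\eta^*x_1\zeta)\geq\mu_t(x_1)$. We claim that, for all integers $n\geq0$,
\begin{equation}\label{eq:Phi}
 |\Phi(y)|\leq C\big(n\sqrt N\|y\|_\infty+2^{-n}t^{-1/2}\|y\|_2\big).
\end{equation}
For $n=0$ this is Cauchy--Schwarz. For $n\geq1$, the middle term of $\Phi(y)$ has modulus at most $\|y\|_\infty$. For the other two terms, decompose $T_iy=y^\flat+y^\sharp$ by Proposition~\ref{prop:JN} and use
\[
 |\tau(\eta_i^*(T_iy)\zeta)|\leq\|\eta_i^*y^\flat\|_2\|\zeta\|_2+\|\eta_i\|_2\|y^\sharp\|_2\|\zeta\|_\infty.
\]
This proves \eqref{eq:Phi}.

Write $x=u|x|$ and $l_j=\mu_{2^jNt}(x)$ for $j\geq0$. Then $l_j=0$ for large $j$, and $x=\sum_{j\geq0}y_j$ with
\[
 y_0=u(|x|-l_0)_+,\qquad y_j=u\big(\min(|x|,l_{j-1})-\min(|x|,l_j)\big)\quad(j\geq1).
\]
We have $\|y_0\|_2^2\leq\int_0^{Nt}\mu_s(x)^2\,ds$. For $j\geq1$ we have $\|y_j\|_\infty\leq l_{j-1}-l_j$ and $\|y_j\|_2\leq(2^jNt)^{1/2}\|y_j\|_\infty$. Apply \eqref{eq:Phi} to $y_j$ with $n=j$, and sum by parts. The result is
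\[
 \mu_t(x_1)\leq C\sqrt N\bigg[\Big(\frac1{Nt}\int_0^{Nt}\mu_s(x)^2\,ds\Big)^{1/2}+\sum_{j\geq0}\mu_{2^jNt}(x)\bigg].
\]
Take $L^p$-norms in $t$, using Hardy's inequality in $L^{p/2}$ for the first term. This gives
\[
 \|x_1\|_p\leq CN^{\frac12-\frac1p}\bigg[\Big(\frac p{p-2}\Big)^{1/2}+\frac1{1-2^{-1/p}}\bigg]\|x\|_p,
\]
which proves (a).
\end{proof}

\begin{remark}[Matrix coefficients]\label{rem:cb}
Part (a) holds in $L^p(M_k\otimes L^\infty(\widehat\Gamma))$ with the same constant for all $k$. To see this, replace $Z$, $V$ and $V_b$ by their products with $\{1,\dots,k\}$. Declare $(v,i)<(z,j)$ if $v<z$, or if $v=z\in V$ and $i<j$. Lemma~\ref{lem:forest} remains true, and hence so does Lemma~\ref{lem:factor}.

In the proof of Proposition~\ref{prop:JN}, let $r_x$ act on rows in $L^2(\widehat\Gamma)^k$, and take $Y=r_xQ$, $Y'=0$, $\Lambda=\|x\|_\infty$. Sum over the extra index in \eqref{eq:transport}, and define $x^\flat$ and $x^\sharp$ row by row. This gives \eqref{eq:sharp} and the first bound in \eqref{eq:flat}, which are all that the proof of (a) uses.
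\end{remark}

\begin{corollary}[Separated branches]\label{cor:branches}
Theorems A and B hold.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:basic}, we may apply Theorem~\ref{thm:main} and Remark~\ref{rem:cb} with $\cE_i=\Lex{A_i}$ and $M=m+\delta$.
\end{proof}

\subsection{Examples}\label{sec:examples}

\paragraph{Shadows and angular sectors.}
Orbit balls grow at most exponentially for a hyperbolic group acting on its Cayley graph. By volume comparison, the same holds for any discrete group of isometries of $\mathbb H^d$. Thus the separated shadows and angular sectors of \cite[Section 3.1]{Mei}, treated there for $p=4$, are $L^p$-unconditional for all $1<p<\infty$.

\paragraph{Relatively hyperbolic groups.}
Let $\Gamma$ act properly on a proper hyperbolic space $X$. For example, a finitely generated relatively hyperbolic group acts in this way on its cusped space \cite{GM}. Let $\cE_1,\cE_2$ be disjoint sets such that $\cE_1.o$ and $\cE_2.o$ have no common accumulation point in $\partial X$. By compactness their interface is bounded. Hence they are $L^p$-unconditional for $2\leq p<\infty$, with no assumption on the parabolic subgroups.

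\paragraph{Optimality of the constant.}
Let $\mathbb Z$ act on $\mathbb R$ by translations, with $o=0$, $m=1/4$, $\delta=1/100$ and $A_\pm=\{\pm1/4\}$. Here $N=1$, and the classical Hilbert transform shows that $C_p\geq cp$ for large $p$.

Next let $\Gamma=\mathbb Z_N*\mathbb Z_2$ act on its Bass--Serre tree, with $o$ the vertex fixed by $\mathbb Z_N$. Take $m=1/2$ and $\delta=1/100$, and let the $A_i$ be the $N$ points of $S_m(o)$. Then $E_{<2m+44\delta}=\mathbb Z_N$. If $s$ generates $\mathbb Z_2$, the elements $hs$ with $h\in\mathbb Z_N$ lie in different branches. We have $\|\sum_h\lambda_{hs}\|_p=N^{1-1/p}$, while Rudin--Shapiro signs give $\|\sum_h\eps_h\lambda_{hs}\|_\infty\leq C\sqrt N$. So $C_p\geq cN^{1/2-1/p}$.

\paragraph{An unbounded branch projection.}
Let $\ell$ be the usual word length on $\mathbb F_2$. Use as generators all $g$ with $1\leq\ell(g)\leq3$, so that $|g|=\lceil\ell(g)/3\rceil$. For a letter $a$, the branch
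\[
 \Lex{\{a\}}=\{g:|a^{-1}g|=|g|-1\}
\]
consists of the reduced words $g$ that begin with $a$ and satisfy $\ell(g)\equiv1\pmod3$. Let $Q_j$ be the projection onto $\{\ell\equiv j\bmod3\}$. Summing over the four letters gives
\[
 \sum_aP_{\Lex{\{a\}}}=Q_1,\qquad\sum_aP_{a^{-1}\Lex{\{a\}}}=3Q_0+P_{\{e\}}.
\]
Suppose that one $P_{\Lex{\{a\}}}$ is bounded on $L^p$. By symmetry and translation, $Q_0$, $Q_1$ and $Q_2$ are then bounded. So is the multiplier with symbol $z^{\ell(g)}$, where $z=e^{2\pi i/3}$. But Gonz\'alez-P\'erez, Parcet, P\'erez Garc\'ia and Wang \cite{GPPW} proved that this multiplier is unbounded on $L^p(\widehat{\mathbb F}_2)$ for every $z\in\mathbb T\setminus\{\pm1\}$ and every $1<p<\infty$ with $p\neq2$. Hence $P_{\Lex{\{a\}}}$ is unbounded for all these $p$.

\section{The range \texorpdfstring{$1<p<2$}{1<p<2}}\label{sec:small}

The last example shows that we cannot simply dualize the branch multiplier. We instead construct approximate projections and iterate them. Throughout this section we assume \eqref{eq:growth} and keep the notation of \eqref{eq:two}.

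Fix $1<r<p<2$. The symbol $C_r$ denotes constants depending only on $r$. For $N\geq1$ put
\[
 \|y\|_{r,1}=\int_0^1\mu_t(y)\,t^{1/r-1}\,dt,\qquad
 \|y\|_{[N]}=\int_0^{1/N}\mu_t(y)\,t^{1/r-1}\,dt.
\]
Both are norms, because the weights are decreasing, and both are at most $C_r\|y\|_2$. Splitting the spectrum of $|y|$ at $\mu_{1/N}(y)$ gives
\begin{equation}\label{eq:split}
 y=y'+y'',\qquad\|y'\|_{r,1}\leq\|y\|_{[N]},\qquad\|y''\|_2\leq\mu_{1/N}(y)\leq N\|y\|_{[N]}.
\end{equation}
It is essential that the constant in the next lemma does not depend on $N$.

\begin{lemma}\label{lem:leak}
Let $\cF,\cG,N,\sigma$ be as in Proposition~\ref{prop:JN}. For $\xi\in\ell^2(\cG)$ and a projection $f\in L^\infty(\widehat\Gamma)$,
\[
 \|\xi f\|_{[N]}+\|T_\sigma(\xi f)\|_{[N]}\leq C_r\,\tau(f)^{1/r-1/2}\|\xi\|_2.
\]
\end{lemma}

\begin{proof}
We may assume that $\|\xi\|_2=1$ and $s=\tau(f)>0$. Both elements have $\mu_t\leq t^{-1/2}$, which controls the integrals over $t\leq s$. Also $\mu_t(\xi f)=0$ for $t\geq s$.

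Let $s\leq t\leq1/N$. By \eqref{eq:test}, there is a contraction $y$ with $\|y\|_2^2\leq t$ and
\[
 t\mu_t(T_\sigma(\xi f))\leq|\langle T_\sigma(\xi f),y\rangle|=|\tau(f\xi^*\,T_\sigma y)|.
\]
We have $\sqrt N\|y\|_2\leq1$. So \eqref{eq:sharp} and the second bound in \eqref{eq:flat} show that the right side is at most $C(n^{3/2}s^{1/2}+2^{-n}t^{1/2})$. Taking $n=1+\lfloor\log_2(t/s)\rfloor$ gives
\[
 \mu_t(T_\sigma(\xi f))\leq Cs^{1/2}t^{-1}\big(1+\log(t/s)\big)^{3/2}.
\]
Since $r>1$, the integral of this bound against $t^{1/r-1}$ over $t\geq s$ is at most $C_rs^{1/r-1/2}$.
\end{proof}

We now interpolate between $\cE_1$ and $\cE_2$ by a function on $\Gamma$. Put $\kappa=(\log2)/\Delta$. Set $\varrho(g,h)=e^{-\kappa(g\mid h)}$ for $g\neq h$, and $\varrho(g,g)=0$. By \eqref{eq:four}, $\varrho(g,h)\leq2\max\{\varrho(g,k),\varrho(k,h)\}$. Under this inequality, Frink's lemma (see \cite{Sc}) provides a metric $d'$ with $\varrho/4\leq d'\leq\varrho$. Put $C_0=4e^{\kappa M}$ and
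\[
 \theta_1(g)=\min\{1,C_0\,d'(g,\cE_1)\},\qquad\theta_2=1-\theta_1.
\]
Then $\theta_i$ equals $0$ on $\cE_i$ and $1$ on the other set, and
\begin{equation}\label{eq:theta}
 |\theta_i(g)-\theta_i(h)|\leq C_0e^{-\kappa(g\mid h)}.
\end{equation}

\begin{lemma}[Approximate projection]\label{lem:cut}
Let $\theta\in\{\theta_1,\theta_2\}$ and $0<a<b<1$, and let $J\geq2$ be an integer. Put
\[
 N=|E_{<R}|,\qquad R=\frac2\kappa\log\frac{C_0J}{b-a}+12\Delta.
\]
For every $w\in L^2(\widehat\Gamma)$ there are $t\in[a,b]$ and $u',u''\in L^2(\widehat\Gamma)$ such that $u'+u''$ is supported in $\{\theta\leq b\}$ and
\begin{gather*}
 \|P_{\{\theta\leq t\}}w-u'-u''\|_2\leq C\frac{\log J}{\sqrt J}\|w\|_2,\\
 \|u'\|_{r,1}\leq C_r\|w\|_{r,1},\qquad\|u''\|_2\leq C_rN\|w\|_{r,1}.
\end{gather*}
\end{lemma}

\begin{proof}
Put $t_i=a+i(b-a)/J$. Let $P_0,P_1,\dots,P_{J+1}$ be the Fourier projections onto
\[
 \{\theta\leq t_0\},\quad\{t_0<\theta\leq t_1\},\quad\dots,\quad\{t_{J-1}<\theta\leq t_J\},\quad\{\theta>t_J\}.
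\]
Write $P_{<i}$ and $P_{>i}$ for their partial sums. We also let these projections act coordinatewise on $\ell^2(\mathbb Z;L^2(\widehat\Gamma))$.

For $j\in\mathbb Z$ put $f_j=\one_{(2^j,2^{j+1}]}(|w|)$. The map $\Pi(\xi_j)_j=\sum_j\xi_jf_j$ is a contraction from $\ell^2(\mathbb Z;L^2(\widehat\Gamma))$ to $L^2(\widehat\Gamma)$. The vector $\mathbf w=(wf_j)_j$ has norm $\|w\|_2$, and $\Pi\mathbf w=w$. Hence $w=w_i^-+w_i^0+w_i^+$, where
\[
 w_i^-=\Pi P_{<i}\mathbf w,\qquad w_i^0=\Pi P_i\mathbf w,\qquad w_i^+=\Pi P_{>i}\mathbf w.
\]
Clearly $\sum_i\|w_i^0\|_2^2\leq\|w\|_2^2$.

The triangular truncations $\sum_iP_i\Pi P_{<i}$ and $\sum_iP_i\Pi P_{>i}$ have norm at most $\lceil\log_2(J+2)\rceil$. This is the classical argument of \cite{KP}: group the blocks $P_i\Pi P_{i'}$ by the highest binary digit in which $i$ and $i'$ differ. Each group is then a direct sum of compressions of $\Pi$. It follows that $\sum_i\|P_iw_i^\pm\|_2^2\leq C(\log J)^2\|w\|_2^2$. So for some $1\leq i\leq J$,
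\begin{equation}\label{eq:pigeon}
 \|w_i^0\|_2+\|P_iw_i^-\|_2+\|P_iw_i^+\|_2\leq C\frac{\log J}{\sqrt J}\|w\|_2.
\end{equation}

Fix this $i$. Put $t=t_{i-1}$, $\cF=\{\theta\leq t_{i-1}\}$ and $\cG=\{\theta>t_i\}$. These sets are nonempty, and by \eqref{eq:theta} their interface is at most $\kappa^{-1}\log(C_0J/(b-a))$. Let $\sigma$ and $\sigma'$ be the symbols given by Proposition~\ref{prop:JN} for $(\cF,\cG)$ and $(\cG,\cF)$. Define
\[
 u=w_i^--T_{\sigma'}w_i^-+T_\sigma w_i^+.
\]
The Fourier coefficients of $u$ vanish on $\cG$. On $\cF$ they equal those of $w-w_i^0$. On the remaining set they have $\ell^2$-norm at most $\|P_iw_i^-\|_2+\|P_iw_i^+\|_2$. Thus $u$ is supported in $\{\theta\leq b\}$, and \eqref{eq:pigeon} bounds $\|P_{\cF}w-u\|_2$.

Finally, $w_i^-=\sum_j(P_{\cF}(wf_j))f_j$ and $w_i^+=\sum_j(P_{\cG}(wf_j))f_j$. Applying Lemma~\ref{lem:leak} to each term gives
\[
 \|u\|_{[N]}\leq C_r\sum_j\tau(f_j)^{1/r-1/2}\|wf_j\|_2
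 \leq C_r\sum_j2^j\tau(f_j)^{1/r}\leq C_r\|w\|_{r,1}.
\]
Splitting $u=u'+u''$ by \eqref{eq:split} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
The case $p=2$ is trivial, and $p>2$ is covered by (a). For $1<r<p<2$, define $0<\vartheta<1$ by $1/p=(1-\vartheta)/r+\vartheta/2$, and put
\[
 \KK(s,y)=\inf\{\|y'\|_{r,1}+s\|y''\|_2:y=y'+y''\}.
\]
Real interpolation of noncommutative Lorentz spaces gives $(L^{r,1},L^2)_{\vartheta,p}=L^p$; see \cite{PX}. Since $L^2\subset L^{r,1}$, this means that
\begin{equation}\label{eq:interp}
 \|y\|_p\asymp\Big(\int_0^1\big(s^{-\vartheta}\KK(s,y)\big)^p\,\frac{ds}s\Big)^{1/p},
\end{equation}
with constants depending only on $p$ and $r$.

\smallskip\noindent\emph{Parameters.}
Let $D=\max\{4,2C_r+1\}$, with $C_r$ from Lemma~\ref{lem:cut}. Choose $L\geq2$ with $L^\vartheta\geq2D$. Then choose $J$ so that the factor $C\log J/\sqrt J$ in Lemma~\ref{lem:cut} is at most $1/(2L)$.

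For $k\geq0$ put $a_k=1/(k+3)$. Let $R_k$ and $N_k$ be the numbers in Lemma~\ref{lem:cut} for $(a,b)=(a_{k+1},a_k)$. Then $R_k=4\kappa^{-1}\log(k+1)+O(1)$. So \eqref{eq:growth} with $c=\kappa/8$ gives $\log N_k=O(\sqrt{k+1})$, and therefore
\[
 C_1:=\sup_k2^{-k}N_k<\infty.
\]

\smallskip\noindent\emph{Iteration.}
Assume $x\neq0$, and fix $0<s\leq1$ and $n\geq1$. For each $k\geq0$ write $x=y_k+z_k$ with
\[
 \|y_k\|_{r,1}+sL^{-k}\|z_k\|_2\leq2\KK(sL^{-k},x).
\]
Both $y_k$ and $z_k$ lie in $L^2$. For $k=n,n-1,\dots,0$ and $i=1,2$, we construct decompositions in $L^2$,
\[
 x_i=x_i^k+U_i^k+W_i^k,\qquad x_i^k\text{ supported in }\{\theta_i\leq a_k\}.
\]
We keep track of
\[
 \alpha_k=\sum_i\|x_i^k\|_2,\qquad\beta_k=\sum_i\|U_i^k\|_{r,1},\qquad\nu_k=\sum_i\|W_i^k\|_2.
\]

Start with $x_i^n=x_i$ and $U_i^n=W_i^n=0$. Given stage $k+1$, put
\[
 w=y_k-U_1^{k+1}-U_2^{k+1},\qquad w'=z_k-W_1^{k+1}-W_2^{k+1},
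\]
so that $w+w'=x_1^{k+1}+x_2^{k+1}$. Apply Lemma~\ref{lem:cut} to $w$, with $\theta=\theta_i$ and $(a,b)=(a_{k+1},a_k)$. Call the output $t^{(i)},u_i',u_i''$, and set
\[
 x_i^k=x_i^{k+1}-u_i'-u_i'',\qquad U_i^k=U_i^{k+1}+u_i',\qquad W_i^k=W_i^{k+1}+u_i''.
\]
Then $x_i^k$ has the required support. Since $a_{k+1}\leq t^{(i)}<1-a_{k+1}$, we have $x_i^{k+1}=P_{\{\theta_i\leq t^{(i)}\}}(w+w')$. Hence
\[
 \|x_i^k\|_2\leq\|w'\|_2+\frac{\|w\|_2}{2L},\qquad\|w\|_2\leq\alpha_{k+1}+\|w'\|_2.
\]
Together with the other two bounds of Lemma~\ref{lem:cut}, this yields
\begin{align*}
 \alpha_k&\leq L^{-1}\alpha_{k+1}+4(\|z_k\|_2+\nu_{k+1}),\\
 \beta_k&\leq D(\|y_k\|_{r,1}+\beta_{k+1}),\\
 \nu_k&\leq\nu_{k+1}+N_kD(\|y_k\|_{r,1}+\beta_{k+1}).
\end{align*}

\smallskip\noindent\emph{Summation.}
Put $\Sigma=\sum_{j\geq0}D^{j+1}\|y_j\|_{r,1}$. The second recursion gives
\[
 D(\|y_k\|_{r,1}+\beta_{k+1})\leq D^{-k}\Sigma,
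\]
and in particular $\beta_0\leq\Sigma$. Since $D\geq4$, the third gives $\nu_k\leq2C_1\Sigma$ for all $k$. The first then gives
\[
 \alpha_0\leq2L^{-n}\|x\|_2+4\sum_{j\geq0}L^{-j}\|z_j\|_2+16C_1\Sigma.
\]
Now $\KK(s,x_1)\leq\beta_0+s(\alpha_0+\nu_0)$. Letting $n\to\infty$, we obtain
\[
 \KK(s,x_1)\leq C(1+C_1)\sum_{j\geq0}D^{j+1}\KK(sL^{-j},x),\qquad0<s\leq1.
\]
Insert this in \eqref{eq:interp}. The change of variable $s\mapsto sL^{-j}$ contributes a factor $L^{-j\vartheta}$, and $\sum_jD^jL^{-j\vartheta}\leq2$. Hence $\|x_1\|_p\leq C_p\|x\|_p$.
\end{proof}

\end{document}
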